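\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,url}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sco}{\operatorname{sc}}
\newcommand{\lev}{\operatorname{lev}}

\begin{document}

\title{Asymptotics for the maximal flow in highly supercritical percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Each edge of $\Z^d$ is closed independently with a small probability $q$. We show that, in every dimension, the maximal flow per unit area in a direction $u$ with positive coordinates drops by $\kappa_d(dq)^{1-1/d}(u_1\cdots u_d)^{1/d}$ to first order, whether or not the edges are oriented. In the plane, the leading term for the oriented flow density was conjectured by Aldous and Lenderman and recently obtained by Zhang. We prove that the next coefficient vanishes: the density equals $1-\sqrt{2q}+O(q^{3/2}\log^4(1/q))$.
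\end{abstract}

\noindent\textbf{MSC 2020 Classification:} 60K35, 60G55, 82B43.\\
\textbf{Keywords:} Maximal flow; Flow constant; Oriented percolation; Hammersley's process; Antichains; Last passage percolation.

\section{Introduction}

How many edge-disjoint open paths can cross a large box in bond percolation? By Menger's theorem, this is also the least number of open edges on a surface that cuts the box in two. Kesten \cite{Kesten} studied this question as a higher dimensional version of first passage percolation. The answer is proportional to the area, and the proportionality factor is called the \emph{flow constant}. It governs flows through general domains (Cerf and Th\'eret \cite{CT}) and is a continuous function of the parameter (Rossignol and Th\'eret \cite{RT}). We are interested in its behaviour when almost all the edges are open.
\medskip

Let $d\ge2$. The edges of $\Z^d$ are independently open with probability $p$ and closed with probability $q=1-p$. Fix $u\in[0,\infty)^d\setminus\{0\}$ and set
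$$H=\{x\in\Z^d:u\cdot x\le0\},\qquad \Lambda_n=\{-n,\ldots,n\}^d.$$
Write $E(\Lambda)$ for the set of edges with at least one endpoint in $\Lambda$. We consider two models.
\begin{itemize}
\item $\tau_n$ is the maximal number of edge-disjoint open paths in $E(\Lambda_n)$ from $H\setminus\Lambda_n$ to $H^c\setminus\Lambda_n$.
\item $\vec\tau_n$ is the same number when an edge $(x,x+\ee_i)$ can only be used from $x$ to $x+\ee_i$.
\end{itemize}
Let $\sigma$ be the $(d-1)$-dimensional area of $[-1,1]^d\cap u^\perp$ divided by $|u|_2$. The flow constants are
$$\nu_p(u)=\lim_{n\to\infty}\frac{\E[\tau_n]}{\sigma n^{d-1}},\qquad \vec\nu_p(u)=\lim_{n\to\infty}\frac{\E[\vec\tau_n]}{\sigma n^{d-1}}.$$
By the usual subadditivity argument, these limits exist and do not depend on the shape of the box. All our estimates apply directly to the upper and lower limits. Both constants equal $|u|_1$ for $p=1$.
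\medskip

For $d=2$, the number $v(p)=\frac12\vec\nu_p(1,1)$ is the maximal density of disjoint oriented paths from the left and bottom sides of a square to the other two sides. Comparing the unused edges with Hammersley's lines, Aldous and Lenderman \cite{Aldous} conjectured that
\begin{equation}\label{AL}
1-v(p)\sim\sqrt{2q}\qquad\text{as }q\to0.
\end{equation}
This was proved by Zhang \cite{Zhang}, by means of a stationary discrete Hammersley process and a Peierls argument. The unoriented planar analogue follows by duality from the work of Basdevant, Gou\'er\'e and Th\'eret \cite{BGT}, who showed that the time constant of Bernoulli first passage percolation on $\Z^d$ has a correction of order $q^{1/d}$ in generic directions. For $d\ge3$, cuts are surfaces and not paths, and to our knowledge the first order behaviour of the flow constant was open in both models. Our main result gives it.

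\begin{theo}\label{theo:main}
For every $d\ge2$, there exists $\kappa_d\in(0,\infty)$ such that, for every $u$,
$$\lim_{q\to0}\frac{|u|_1-\nu_p(u)}{(dq)^{1-1/d}}=\lim_{q\to0}\frac{|u|_1-\vec\nu_p(u)}{(dq)^{1-1/d}}=\kappa_d\,(u_1\cdots u_d)^{1/d}.$$
\end{theo}

In the plane, one expects lattice effects to add a term of order $q$ to \eqref{AL}. Our second result shows that they cancel.

\begin{theo}\label{theo:plane}
As $q\to0$,
$$1-v(p)=\sqrt{2q}+O\big(q^{3/2}\log^4(1/q)\big).$$
In particular, $\kappa_2=2$.
\end{theo}

The constant $\kappa_d$ is the least length per unit volume of a family of increasing paths covering a Poisson process. We study this continuous problem first. The main tool, which goes back to Hammersley \cite{Ham} and Aldous and Diaconis \cite{AD}, is the invariance of the Poisson process under diagonal maps of determinant one. Here it forces optimal coverings to be evenly spread, and this bounds the number of points on all monotone surfaces at once. In Section \ref{sec:lattice}, we carry this bound over to lattice cuts, which need not be monotone. Section \ref{sec:plane} proves Theorem \ref{theo:plane} by comparison with a solvable last passage model.

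\section{Asymptotics for the Poisson model}

We set $\beta=1-1/d$ and order $\R^d$ coordinatewise. A set $U$ is a \emph{down-set} if $x\le y\in U$ implies $x\in U$. Let $\Pi_\lambda$ be a Poisson process of intensity $\lambda$ on $\R^d$. Almost surely, no two of its points share a coordinate.

A \emph{thread} of an axis-parallel box $Q$ is a polygonal path in $Q$, nondecreasing in every coordinate, that goes from a lower face to an upper face. Given $w\in(0,\infty)^d$, a thread from $x$ to $y$ has cost $w\cdot(y-x)$. Let $D_w(\Pi_\lambda,Q)$ be the least total cost of a family of threads covering the points of $\Pi_\lambda$ inside $Q$. The minimum is attained, as there are finitely many partitions of these points into chains. If a thread meets the interior of a smaller box, its part in that interior is, after closure, a thread of the smaller box. Hence $D_w$ is superadditive in $Q$.

\begin{prop}\label{prop:cover}
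There exists $\kappa_d\in(0,\infty)$ such that, for all $Q$ and $w$,
$$\lim_{\lambda\to\infty}\lambda^{-\beta}D_w(\Pi_\lambda,Q)=\kappa_d(w_1\cdots w_d)^{1/d}|Q|\qquad\text{in }L^1.$$
\end{prop}

\begin{proof}
Write $D(Q)=D_{(1,\ldots,1)}(\Pi_1,Q)$ and define
$$\kappa_d=\sup_Q\frac{\E[D(Q)]}{|Q|}>0.$$
By Dilworth's theorem, $D([0,m]^d)$ is at most $dm$ times the size of the largest antichain in this cube. Lemma \ref{lem:width} below then gives $\E[D([0,m]^d)]\le Cm^d$. Translates of any box fill most of a large cube, so $\kappa_d\le C$.

Put $\rho=(\lambda/(w_1\cdots w_d))^{1/d}$. The map $x\mapsto(\rho w_ix_i)_i$ sends $\Pi_\lambda$ to a process of intensity one and $Q$ to a box $Q_\lambda$ of volume $\lambda|Q|$. Thus $D_w(\Pi_\lambda,Q)$ has the law of $D(Q_\lambda)/\rho$. Pack $Q_\lambda$ with translates of a box that nearly attains the supremum. The law of large numbers shows that $(\kappa_d-D(Q_\lambda)/|Q_\lambda|)^+$ tends to $0$ in $L^1$. Since the mean of $D(Q_\lambda)/|Q_\lambda|$ is at most $\kappa_d$, this ratio tends to $\kappa_d$ in $L^1$.
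\end{proof}

Until the end of Section \ref{sec:lattice}, we fix a vector $a\in(0,\infty)^d$ with
\begin{equation}\label{prod}
a_1\cdots a_d=(\kappa_d/d)^d
\end{equation}
and a smooth function $\chi\ge0$, supported in $[\frac18,\frac78]^d$, such that $\sum_{b\in\Z^d}\chi(\cdot-b/2)=1$. Define
$$Y_\lambda=\sup_U\Big\{\lambda^{-\beta}\sum_{x\in\Pi_\lambda\cap\partial U}\chi(x)-\int_Ua\cdot\nabla\chi\Big\}\ge0,$$
where $U$ ranges over the closed down-sets of $[0,1]^d$. Interiors and boundaries are relative to this cube.

\begin{prop}\label{prop:surface}
For every $s>0$, we have $\lim_{\lambda\to\infty}\E[e^{sY_\lambda}]=1$.
\end{prop}

\begin{proof}
Let $w_i=\kappa_d/(da_i)$, so that $w_1\cdots w_d=1$. Take an optimal family of threads for $D_w(\Pi_\lambda,[0,1]^d)$. Let $\theta_i$ be $\lambda^{-\beta}$ times the sum of the measures $dx_i$ along these threads. In this proof, limits and $o(1)$ terms are in probability.

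Cut the cube into $m^d$ equal open cells. For each cell $Q$ and each $w'\in(0,\infty)^d$, Proposition \ref{prop:cover} gives
\begin{equation}\label{cell}
\sum_iw'_i\theta_i(Q)\ge\kappa_d(w'_1\cdots w'_d)^{1/d}|Q|-o(1).
\end{equation}
On the other hand, the total mass of $\sum_iw_i\theta_i$ tends to $\kappa_d$. So \eqref{cell} is an asymptotic equality for $w'=w$, and the mass outside the cells tends to $0$. Now let $w'$ be $w$ with its $i$-th coordinate multiplied by $1+\delta$. Subtracting the equality from \eqref{cell}, we get
$$\delta\,w_i\theta_i(Q)\ge\kappa_d\big((1+\delta)^{1/d}-1\big)|Q|-o(1).$$
Small values of $\delta$ of both signs show that $\theta_i(Q)\to a_i|Q|$.

The cells form at most $dm^{d-1}$ diagonals in direction $(1,\ldots,1)$. On each diagonal, at most one cell meets both a given down-set and its complement. Since $m$ is arbitrary, we deduce that
\begin{equation}\label{unif}
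\sup_V\Big|\sum_i\int_V\partial_i\chi\,d\theta_i-\int_Va\cdot\nabla\chi\Big|\longrightarrow0,
\end{equation}
where $V$ ranges over the Borel down-sets.

Given $U$, the set $P=\Pi_\lambda\cap\partial U$ is an antichain. Let $V$ be the union of the interior of $U$ and of the sets $\{y\in[0,1]^d:y\le x\}$ for $x\in P$. This is a down-set which differs from $U$ by a Lebesgue null set. Each thread meets $V$ in an initial portion, and the integral of $d\chi$ over this portion is nonnegative because $\chi$ vanishes at the start. For a thread through $x\in P$, the portion ends exactly at $x$. Therefore
$$\lambda^{-\beta}\sum_{x\in P}\chi(x)\le\sum_i\int_V\partial_i\chi\,d\theta_i,$$
and \eqref{unif} shows that $Y_\lambda\to0$.

Finally, $Y_\lambda\le\lambda^{-\beta}W_\lambda+C$, with $W_\lambda$ as in the next lemma. By Jensen's inequality, each exponential moment of $Y_\lambda$ stays bounded as $\lambda\to\infty$. The result follows by uniform integrability.
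\end{proof}

\begin{lem}\label{lem:width}
Let $W_\lambda$ be the largest size of an antichain in $\Pi_\lambda\cap[0,1]^d$. For $\lambda\ge1$, we have $\E[e^{W_\lambda}]\le e^{C\lambda^\beta}$, where $C$ depends only on $d$.
\end{lem}

\begin{proof}
Use $m^d$ cells with $m=\lceil\lambda^{1/d}\rceil$. The cells that meet an antichain generate a down-set of cells, and each of them is the highest cell of this down-set on its diagonal. Slicing into planes shows that there are at most $\binom{2m}{m}^{m^{d-2}}\le4^{m^{d-1}}$ down-sets. For each one, the number of points in its highest cells is Poisson with mean at most $dm^{d-1}$. Hence $\E[e^{W_\lambda}]\le4^{m^{d-1}}e^{(e-1)dm^{d-1}}$.
\end{proof}

\section{Asymptotics for the flow on $\Z^d$}\label{sec:lattice}

An edge $e=(x,x+\ee_i)$ has tail $e^-=x$, head $e^+=x+\ee_i$ and direction $i(e)=i$. Let $\omega(e)$ be the indicator that $e$ is closed, and let $\omega(F)$ count the closed edges of a set $F$. For $S\subset\Z^d$, the edge boundary $\partial S$ splits into \emph{forward} and \emph{backward} edges:
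$$\partial^+S=\{e:e^-\in S,\ e^+\notin S\},\qquad\partial^-S=\{e:e^-\notin S,\ e^+\in S\}.$$
Thus $S$ is a down-set exactly when it has no backward edge.

Call $S$ \emph{admissible} if it coincides with $H$ outside $\Lambda_n$. Let $A_i$ be the number of edges of direction $i$ in $\partial^+H\cap E(\Lambda_n)$, and let $A=\sum_iA_i$. Projecting along $\ee_i$ gives
\begin{equation}\label{area}
A_i=\sigma u_in^{d-1}+o(n^{d-1}).
\end{equation}
Forward and backward edges alternate on each lattice line. So, for admissible $S$, the number of forward edges of direction $i$ in $E(\Lambda_n)$ exceeds the number of backward ones by exactly $A_i$. Define
$$\Gamma_n=\max_{S\text{ admissible}}\big\{\omega(\partial^+S\cap E(\Lambda_n))-|\partial^-S|\big\},$$
and let $\Gamma^0_n$ be the same maximum over admissible down-sets. The max-flow min-cut theorem gives
\begin{equation}\label{sandwich}
A-\Gamma_n=\vec\tau_n\le\tau_n\le A-\Gamma^0_n.
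\end{equation}

Set $\mu=-d\log p\sim dq$. In the two proofs below, we fix a large $\lambda$ and let $q\to0$ along the values for which
$$\mu L^d=\lambda\quad\text{with $L$ an even integer}.$$
This is enough, because $\E[\Gamma_n]$ and $\E[\Gamma_n^0]$ increase with $q$ and the ratio of consecutive values tends to $1$. Note that $\mu^\beta L^{d-1}=\lambda^\beta$. We build all these configurations from one process $\Pi_\lambda$: each point $z$ receives an independent uniform direction $i$ and closes the edge $(\lfloor Lz\rfloor,\lfloor Lz\rfloor+\ee_i)$.

\begin{prop}\label{prop:lower}
We have
$$\liminf_{q\to0}\ \liminf_{n\to\infty}\frac{\E[\Gamma_n^0]}{\mu^\beta\sigma n^{d-1}}\ge\kappa_d(u_1\cdots u_d)^{1/d}.$$
\end{prop}

\begin{proof}
We may assume that all $u_i$ are positive. Let $\Lambda=\{1,\ldots,L-1\}^d$. For $t\in\R$, let $G(t)$ be the maximum of $\omega(\partial^+S\cap E(\Lambda))$ over the down-sets $S$ that coincide with $\{u\cdot x\le t\}$ outside $\Lambda$. Linear programming duality gives
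\begin{equation}\label{LP}
\min_\phi\sum_{e\in E(\Lambda)}u_{i(e)}\phi(e)=\max_f\sum_{e\in E(\Lambda)}\omega(e)\big(f(e^+)-f(e^-)\big).
\end{equation}
Here $\phi\ge\omega$ is a flow conserved at every vertex of $\Lambda$, and $f$ is a nondecreasing function equal to $u\cdot x$ outside $\Lambda$. Decomposing $f$ into its level sets $\{f\le t\}$ shows that the right side is at most $\int G(t)\,dt$.

The minimum is attained at an integer flow. This flow is a sum of oriented paths, which are threads of $[0,L]^d$ and cover the closed edges. For large $L$, the points of $\Pi_\lambda\cap[0,1]^d$ whose edges lie on one path form a chain. Hence \eqref{LP} is at least $L(D_u(\Pi_\lambda,[0,1]^d)-o(1))$ almost surely. With $g(t)=\E[G(t)]$, Fatou's lemma yields
\begin{equation}\label{fatou}
\liminf_{L\to\infty}\frac1{\mu^\beta L^d}\int g\ge\lambda^{-\beta}\,\E[D_u(\Pi_\lambda,[0,1]^d)].
\end{equation}

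When $z$ ranges over a coset of $L\Z^d$, the sets $E(z+\Lambda)$ are disjoint. We can therefore modify $H$ optimally in each $z+\Lambda\subset\Lambda_n$ and still have a down-set. Averaging over the cosets,
$$\E[\Gamma_n^0]\ge L^{-d}\sum_{z\in\Lambda_{n-L}}g(-u\cdot z).$$
The function $g$ is a right-continuous step function with compact support, whose jumps lie in $u\cdot\Z^d$. It is thus a finite linear combination of indicators of intervals $[u\cdot x,u\cdot x+u_i)$ with $x\in\Z^d$. Now $-u\cdot z$ lies in such an interval exactly when $(x+z,x+z+\ee_i)\in\partial^+H$. By \eqref{area}, the last sum equals $\sigma n^{d-1}\int g+o(n^{d-1})$. We conclude from \eqref{fatou} and Proposition \ref{prop:cover} by letting $\lambda\to\infty$.
\end{proof}

\begin{prop}\label{prop:upper}
For every $a$ satisfying \eqref{prod},
$$\limsup_{q\to0}\ \limsup_{n\to\infty}\frac{\E[\Gamma_n]}{\mu^\beta\sigma n^{d-1}}\le a\cdot u.$$
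\end{prop}

\begin{proof}
In this proof, $C$ depends only on $d$, while the terms $O(n^{d-2})$ may depend on all parameters except $n$. For $b\in\Z^d$, consider the block $Q_b=Lb/2+[0,L]^d$ and set $\chi_b(e)=\chi(e^-/L-b/2)$. Define
\begin{align*}
\Delta_b(S)&=\sum_{e\in\partial^+S}\chi_b(e)\big(\omega(e)-\mu^\beta a_{i(e)}\big)-\sum_{e\in\partial^-S}\chi_b(e)\big(\tfrac12-\mu^\beta a_{i(e)}\big),\\
Z_b&=\lambda^{-\beta}\max_{S\subset\Z^d}\Big\{\Delta_b(S)-\frac{|\partial^-S\cap Q_b|}{4\cdot3^d}\Big\}.
\end{align*}
An edge is counted in a block if both its endpoints are, so it lies in at most $3^d$ blocks. The $Z_b$ are identically distributed, and they are independent within each residue class modulo $3$. For large $L$, we have $0\le Z_0\le\lambda^{-\beta}|\Pi_\lambda\cap[0,1]^d|$.

Lemma \ref{lem:local} below shows that $\limsup_LZ_0\le Y_\lambda$. Given $s>0$, Proposition \ref{prop:surface} and Fatou's lemma allow us to fix $\lambda$ such that $\E[e^{3^dsZ_0}]\le2$ for all large $L$. By H\"older's inequality,
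\begin{equation}\label{holder}
\E\Big[\exp\Big(s\sum_{b\in\cA}Z_b\Big)\Big]\le2^{|\cA|}\qquad\text{for every finite }\cA\subset\Z^d.
\end{equation}

\emph{Choice of the cut.} Let $S$ attain $\Gamma_n$. Remove the finite components of $S$, then fill those of its complement. These components lie in $\Lambda_n$, because each vertex of $H\setminus\Lambda_n$ (or of $H^c\setminus\Lambda_n$) starts an axis-parallel ray in the same set. The operation only deletes boundary edges, so $S$ is still a minimal cut.

Say that two edges are adjacent if they lie on a common unit square. Then $\partial S$ has no finite component. Indeed, the gradient of $\mathbf 1_S$ restricted to such a component has zero circulation around every square. It is thus the gradient of a nonconstant function which is constant outside a finite set, and this produces a finite component of $S$ or of $S^c$.

Let $\cA$ be the set of $b$ such that $\chi_b(e)>0$ for some $e\in\partial S\cap E(\Lambda_n)$. Outside $E(\Lambda_n)$, the cut coincides with $\partial H$, and only $O(n^{d-2})$ of these outer edges are within distance $3L$ of $\Lambda_n$. Since $\sum_b\chi_b=1$,
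$$\sum_{b\in\cA}\Delta_b(S)=\Gamma_n+\tfrac12|\partial^-S|-\mu^\beta\sum_ia_iA_i+O(n^{d-2}).$$
By the definition of $Z_b$, this gives
\begin{equation}\label{sum}
\Gamma_n\le\mu^\beta\sum_ia_iA_i+\lambda^\beta\sum_{b\in\cA}Z_b-\tfrac14|\partial^-S|+O(n^{d-2}).
\end{equation}

\emph{Sum of the errors.} Every component of $\partial S$ leaves $E(\Lambda_n)$. Hence every $\ell^\infty$-connected component of $\cA$ meets a deterministic set $\mathcal R$ with $|\mathcal R|=O(n^{d-2})$. Exploring from $\mathcal R$ shows that at most $C^{k+|\mathcal R|}$ sets of size $k$ have this property. Given $\varepsilon\in(0,1)$, take $s=\varepsilon^{-1}\log(4C)$. A union bound with \eqref{holder} yields
$$\E\Big[\exp\Big(s\sum_{b\in\cA}(Z_b-\varepsilon)\Big)\Big]\le2C^{|\mathcal R|}.$$
By Jensen's inequality,
\begin{equation}\label{animal}
\E\Big[\sum_{b\in\cA}Z_b\Big]\le\varepsilon\,\E|\cA|+O(n^{d-2}).
\end{equation}

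\emph{Number of blocks.} If $b\in\cA$, an infinite component of $\partial S$ meets the support of $\chi_b$, so $Q_b$ contains at least $L/10$ edges of $\partial S$. We apply Lemma \ref{lem:count} below to each such block. Since $|\partial S\cap E(\Lambda_n)|=A+2|\partial^-S|$, we obtain, for any $N$ and all large $L$,
$$|\cA|\le C\,\frac{A+2|\partial^-S|}{L^{d-1}}+C\,\frac{|\partial^-S|}{N}+O(n^{d-2}).$$
Taking $N$ and then $L$ large in terms of $\lambda$, we get
$$\lambda^\beta|\cA|\le C\mu^\beta A+\tfrac14|\partial^-S|+O(n^{d-2}).$$
Together with \eqref{sum} and \eqref{animal}, this proves that
$$\E[\Gamma_n]\le\mu^\beta\sum_i(a_i+C\varepsilon)A_i+O(n^{d-2}).$$
We conclude by \eqref{area}, since $\varepsilon$ is arbitrary.
\end{proof}

Both remaining lemmas rest on one observation: an oriented path from $S^c$ to $S$ contains a backward edge.

\begin{lem}\label{lem:local}
For fixed $\lambda$, almost surely, $\limsup_{L\to\infty}Z_0\le Y_\lambda$.
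\end{lem}

\begin{proof}
Let $S_L$ attain the maximum defining $Z_0$. As $Z_0\ge0$, the number of its backward edges in $Q_0$ is bounded by some $N$ independent of $L$. Call $x\in Q_0$ \emph{generic} if, for each $i$, no endpoint of these edges has $i$-th coordinate $x_i$. If $x\le y$ are generic, the path from $x$ to $y$ that changes the coordinates one after the other has no backward edge. So $y\in S_L$ implies $x\in S_L$.

Let $U_L$ be the down-set of $[0,1]^d$ generated by $0$ and by the points $x/L$ with $x\in S_L$ generic. Take a subsequence that realizes the upper limit and along which $U_L$ converges in the Hausdorff metric to a closed down-set $U$. Let $z\in(0,1)^d$. If $z$ is interior to $U$, all generic $x$ with $x/L$ near $z$ belong to $S_L$ for large $L$. If $z\notin U$, none of them does. The set $\partial U$ is Lebesgue null and only $O(L^{d-1})$ vertices are not generic. Summation by parts therefore gives
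\begin{align*}
\sum_{e:\,i(e)=i}\chi_0(e)\big(\mathbf 1_{\partial^+S_L}(e)-\mathbf 1_{\partial^-S_L}(e)\big)
&=\sum_{x\in S_L}\Big(\chi\big(\tfrac xL\big)-\chi\big(\tfrac{x-\ee_i}L\big)\Big)\\
&=L^{d-1}\Big(\int_U\partial_i\chi+o(1)\Big).
\end{align*}
The terms of $\Delta_0(S_L)$ that involve $a$ thus converge to $-\lambda^\beta\int_Ua\cdot\nabla\chi$.

Now let $z\in\Pi_\lambda$ be interior to $U$, and suppose that its edge $e$ is forward. There is a generic vertex $y$ such that all coordinates of $y-e^+$ lie in $[1,2N+1]$. For large $L$, we have $y\in S_L$, whereas $e^+\notin S_L$. Changing the coordinates in increasing or in decreasing order of their indices gives two edge-disjoint oriented paths from $e^+$ to $y$. Each contains a backward edge. These two edges have weight $\frac12$ each, so they cancel the contribution of $e$ up to $o(1)$. The case $z\notin U$ is symmetric, with a generic vertex below $e^-$. For large $L$, different points use different backward edges. Hence
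$$\Delta_0(S_L)\le\sum_{z\in\Pi_\lambda\cap\partial U}\chi(z)-\lambda^\beta\int_Ua\cdot\nabla\chi+o(1)\le\lambda^\beta Y_\lambda+o(1).\qedhere$$
\end{proof}

\begin{lem}\label{lem:count}
There is $c>0$, depending only on $d$, such that the following holds for every $N$ and all large $L$. If $Q_0$ contains at least $L/10$ edges of $\partial S$, then $[-L,2L]^d$ contains more than $N$ backward edges or at least $cL^{d-1}$ edges of $\partial S$.
\end{lem}

\begin{proof}
We work inside $[-L,2L]^d$ and assume that it has at most $N$ backward edges. At most $N^2$ vertices have a backward edge on each of their $d$ axis lines, since two of these lines determine the vertex. For large $L$, some forward edge $(x,y)$ of $Q_0$ has no such endpoint.

Choose $i$ such that the line through $x$ in direction $i$ has no backward edge. Let $x'\in x-[0,L]^d$ be such that the hyperplane $\{z_i=x'_i\}$ contains no backward edge. An oriented path goes from $x'$ to $x$ through this hyperplane and then along the line, so $x'\in S$. Thus $S$ has at least $L^d/2$ vertices in the large cube. The same argument at $y$ applies to $S^c$.

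Join each vertex of $S$ to each vertex of $S^c$ by changing the coordinates in order. This gives at least $L^{2d}/4$ paths. Each one crosses $\partial S$, and no edge is used more than $(3L+1)^{d+1}$ times.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
By the inequality of arithmetic and geometric means, the infimum of $a\cdot u$ under \eqref{prod} is $\kappa_d(u_1\cdots u_d)^{1/d}$. This remains true when some $u_i$ vanishes. The bounds of Propositions \ref{prop:lower} and \ref{prop:upper} therefore match, and the theorem follows from \eqref{area} and \eqref{sandwich}.
\end{proof}

\section{Second order for the flow on $\Z^2$}\label{sec:plane}

From now on, $d=2$, $u=(1,1)$, $q$ is small and $C$ denotes an absolute constant. We pass to the dual lattice, reflected vertically and identified with $\Z^2$. A dual edge is closed if the edge it crosses is closed. The steps $\ee_1,\ee_2$ are called forward and their opposites backward. The \emph{score} $\sco(\gamma)$ of a self-avoiding path $\gamma$ is the number of its forward steps along closed edges minus the number of its backward steps. For $z\ge0$, let $T(z)$ be the best score of a path from $0$ to $z$ with forward steps only.

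Let $m=2n+1$, so that $A=2m$. The boundary of an admissible set contains a self-avoiding dual path $\gamma$ from $0$ to $(m,m)$ whose forward steps cross forward edges. Exactly $2m-\sco(\gamma)$ of these edges are open. Paths with forward steps only correspond to down-sets. So \eqref{sandwich} gives
\begin{equation}\label{dual}
\lim_{m\to\infty}\frac{\E[T(m,m)]}{2m}\le1-v(p)\le\limsup_{m\to\infty}\frac1{2m}\E\Big[\max_{\gamma:\,0\to(m,m)}\sco(\gamma)\Big].
\end{equation}
In the rest of the section, we set $n=\lfloor q^{-5}\rfloor$ and call $\lev(z)=z_1+z_2$ the \emph{level} of $z$. We shall use the following concentration inequality \cite[Theorem 6.10]{BLM}. If $F$ is a convex function of independent $[0,1]$-valued variables, with Euclidean Lipschitz constant at most $\sqrt n$, then
\begin{equation}\label{conc}
\P(F\ge\E[F]+s)\le e^{-s^2/(2n)}\qquad(s>0).
\end{equation}

We now enlarge $\omega$ slightly to obtain a solvable model. Let $t=(1-p^2)/(1+3p^2)$ and $r=\sqrt t$. At each vertex $z$, independently, give the edges $(z,z+\ee_1)$ and $(z,z+\ee_2)$ an exchangeable pair of nonnegative integer weights $(\xi_1,\xi_2)$ with $|\xi_1-\xi_2|\le1$ and, for $k\ge1$,
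$$\P(\xi_1\vee\xi_2\ge k)=\frac{4t^k}{1+3t},\qquad\P(\xi_1\wedge\xi_2\ge k)=\frac{8t^{k+1}}{(1+t)(1+3t)}.$$
These two sequences interlace, so such a law exists. Averaging them gives $\P(\xi_1\ge k)=2t^k/(1+t)$. Moreover, $\P(\xi_1\vee\xi_2\ge1)=1-p^2$ and $\P(\xi_1\wedge\xi_2\ge1)\sim2q^2$, which exceeds $q^2$. We can thus couple the models vertex by vertex so that $\omega\le\xi$, with equality at each vertex where $\xi_1+\xi_2\le1$.

Let $\pi$ be the law on $\{0,1,2,\ldots\}$ proportional to $(1,2r,2r^2,\ldots)$. Its mean is
$$\alpha=\frac{2r}{1-r^2}=\sqrt{2q}+O(q^{3/2}).$$
Define a nonincreasing function $B$ on $[-n,n+1]^2\cap\Z^2$ as follows. It vanishes at the top right corner and has independent drops of law $\pi$ along the top and right sides. At the other vertices,
$$B(z)=\max_{i=1,2}\big\{B(z+\ee_i)+\xi_i(z)\big\}.$$
Then \emph{the drops of $B$ on the edges of any down-right path are independent with law $\pi$}.

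To see this, let $I,J$ be the drops on the top and right sides of a unit square, and $I',J'$ those on its bottom and left sides. We have $I'-J'=I-J$. If $I=J$, then $I'\wedge J'=\xi_1\vee\xi_2$, whose law is proportional to $(1,4t,4t^2,\ldots)$. Otherwise $I'\wedge J'$ is $\xi_1$ or $\xi_2$, according to the sign of $I-J$, and its law is proportional to $(1,2t,2t^2,\ldots)$. In both cases, this is the conditional law of $I\wedge J$ given $I-J$ under $\pi\otimes\pi$. So $\pi\otimes\pi$ is preserved, and the claim follows by flipping corners one at a time. This is the usual Burke argument, as in \cite{BCS}. Weights of the form $(1,2r,2r^2,\ldots)$ are familiar from the shifted Schur measure \cite{TW}, and growth rules of this kind are studied in \cite{Casse}.

Applying Bernstein's inequality along rows and columns, we get
\begin{equation}\label{dev}
\E\Big[\max_z|B(0)-B(z)-\alpha\lev(z)|\Big]\le C\sqrt n\log n\le nq^2.
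\end{equation}
Finally, call a point \emph{$k$-maximal} for a function if the value there is strictly larger than the maximum minus $k$. Lemma \ref{lem:near} below bounds the number of such points.

\begin{prop}\label{prop:planelow}
We have $1-v(p)\ge\alpha-Cq^{3/2}\log^4(1/q)$.
\end{prop}

\begin{proof}
For $0\le j\le n$, let $\ell_j=\{z\ge0:\lev(z)=j\}$ and $M_j=\max_{\ell_j}(T+B)$. Fix $j<n$. For $y\in\ell_{j+1}$, let $h(y)$ be the largest value of $T$ at a neighbour of $y$ in $\ell_j$. Clearly $\max_{\ell_{j+1}}(h+B)\le M_{j+1}$.

Suppose that $M_j>M_{j+1}$. Let $z$ attain $M_j$, and put $k=\xi_1(z)\vee\xi_2(z)$. The recursions for $B$ and $T$ show that $\xi\ne\omega$ at $z$, that $M_j-M_{j+1}\le k$, and that a neighbour of $z$ in $\ell_{j+1}$ is $k$-maximal for $h+B$. For a given $z$, the weights at $z$, the function $h$ and the restriction of $B$ to $\ell_{j+1}$ are independent. The probability that $\xi\ne\omega$ at $z$ with $\xi_1\vee\xi_2=k$ is at most $Cq^{k\vee2}$. Writing $N_k$ for the number of $k$-maximal points, we obtain
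$$\E[M_j-M_{j+1}]\le C\sum_{k\ge1}k\,q^{k\vee2}\,\E[N_k]\le Cq^{3/2}\log^4(1/q).$$
Here we used Lemma \ref{lem:near} for $k\le6$ and $N_k\le n+1$ for $k\ge7$. Since $M_0=B(0)$, summing over $j$ and using \eqref{dev} gives
$$\E\big[\max_{\ell_n}T\big]\ge n\big(\alpha-Cq^{3/2}\log^4(1/q)\big).$$
By \eqref{conc}, the left side is at most $\max_{z\in\ell_n}\E[T(z)]+C\sqrt{n\log n}$. By symmetry, superadditivity and \eqref{dual}, each $z\in\ell_n$ satisfies $\E[T(z)]\le\frac12\E[T(n,n)]\le n(1-v(p))$.
\end{proof}

For the upper bound, we must show that backward steps are rarely useful. Let $K=100$ and $R=\lceil q^{-1/2}\log^2(1/q)\rceil$. Let $\cG$ be the event that, inside $[-n,n+1]^2$:
\begin{enumerate}
\item along every axis-parallel segment of length $l$, the drop of $B$ is at most $K+l/4$, and it is at least $7K$ if $l\ge R$;
\item every self-avoiding path of length $l$ has at most $K+l/8$ closed edges.
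\end{enumerate}
If $I$ has law $\pi$, then $\E[(2r)^{-I}]\le3$. So the first bound fails on a given segment with probability at most $3^l(2r)^{K+l/4}\le(2r)^K$. The second fails with probability at most $\exp(-\log^2(1/q)/C)$, by a binomial estimate. Condition 2 fails with probability at most $Cn^2\sum_l8^lq^{K+l/8}$. Hence $\P(\cG^c)\le q^2$.

The \emph{excess} of a path from $x$ to $y$ is its score plus $B(y)-B(x)$. It is additive under concatenation. A \emph{needle} is a set of four closed edges contained in an axis-parallel rectangle with sides $50K$ and $4R$. Lemma \ref{lem:needle} below shows that a path with large excess contains a needle.

\begin{prop}\label{prop:planeup}
We have $1-v(p)\le\alpha+Cq^{3/2}$.
\end{prop}

\begin{proof}
Let $F$ be the maximum of $\sco(\gamma)-\alpha\lev(y)$ over the self-avoiding paths $\gamma$ from $0$ with at most $n$ steps, where $y$ is the endpoint of $\gamma$. We first prove that
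\begin{equation}\label{EF}
\E[F]\le nq^{3/2}.
\end{equation}
Until this is done, paths are self-avoiding and stay in $[-n,n]^2$.

A forward step has nonpositive excess. On $\cG$, a backward step has excess at most $K$. If a path of length $l$ ends at a level no higher than its starting level, at least half of its steps are backward. On $\cG$, its excess is then at most
\begin{equation}\label{return}
(K+l/8)-l/2+(2K+l/4)=3K-l/8.
\end{equation}

For $0\le j\le n$, consider the paths from $0$ that never go above level $j$. Let $\Phi_j$ be their largest excess. For $z$ of level $j$, let $h_j(z)$ be the best score of those that end at $z$. Call $z$ \emph{special} if it is $16K$-maximal for $h_j+B$ on level $j$ and some needle has a vertex within distance $128K$ of $z$.

We work on $\cG$. By \eqref{return}, $\Phi_0\le3K$ and $\Phi_j\le\Phi_{j+1}\le\Phi_j+3K$. Given $k$, let $k'$ be the first level with $\Phi_{k'}\ge\Phi_k+10K$, if there is one. Then $\Phi_{k'}<\Phi_k+13K$. We claim that some special vertex has its level in $(k,k']$.

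Take a path attaining $\Phi_{k'}$, and let $X(s)\le\Phi_{k'}$ be the excess of its first $s$ steps. Let $s_0$ be the last time with $X(s_0)\le\Phi_k$. The part of the path after time $s_0+1$ has excess at least $9K$, so it contains a needle by Lemma \ref{lem:needle}. Let $s>s_0$ be a time at which the path visits this needle. Let $j$ be the highest level reached by time $s$, and let $s'$ be the first time at this level. Since $X(s)>\Phi_k$, we have $k<j\le k'$. By \eqref{return},
$$-13K<X(s)-X(s')\le3K-(s-s')/8.$$
It follows that $s-s'<128K$ and $X(s')>\Phi_k-3K>\Phi_j-16K$. The vertex visited at time $s'$ is therefore special. Iterating the claim from $k=0$, we find that, on $\cG$,
\begin{equation}\label{special}
\Phi_n\le13K\big(1+\#\{\text{special vertices}\}\big).
\end{equation}

Fix $z$ of level $j$. At most $CR^3$ quadruples of edges can form the needle near $z$. Fix one, and resample $(\omega,\xi)$ at its tails. With probability at least $1/2$, all the new weights vanish. If this happens and the original configuration is in $\cG$, then $h_j+B$ decreases everywhere by an amount between $0$ and $4+4K$. A $16K$-maximal point then remains $21K$-maximal. The new configuration has the original law and is independent of the former state of the four edges. Hence
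$$\P(z\text{ is special},\ \cG)\le CR^3q^4\,\P(z\text{ is $21K$-maximal for }h_j+B).$$
The function $h_j$ depends only on weights at vertices of level less than $j$, so it is independent of $B$ on level $j$. By Lemma \ref{lem:near} and \eqref{special}, $\E[\Phi_n\mathbf 1_\cG]\le Cnq^2\log^C(1/q)$. Now \eqref{EF} follows from \eqref{dev} and from the bound $F\le2n$ on $\cG^c$.
\medskip

We turn to an optimal path from $0$ to $(m,m)$, with $m\to\infty$. Its score lies in $[0,2m]$. If its length $l$ exceeds $4m$, it has at least $l/4$ backward steps, hence at least $l/4$ closed edges. This has probability at most $\sum_{l>4m}8^lq^{l/4}$, which tends to $0$.

Otherwise, cut the path into $k=\lceil4m/n\rceil$ pieces of at most $n$ steps. Let $F_i$ be the score of the $i$-th piece minus $\alpha$ times its change of level, and put $s_i=\lfloor(F_i-\E[F])^+\rfloor$. There are at most $(2n+1)^{3k}$ choices for the starting points and the $s_i$. If $s_i>0$, the closed edges of the piece witness the increasing event that a translate of $F$ is at least $\E[F]+s_i$. These witnesses are disjoint. By the van den Berg--Kesten inequality \cite{BK}, the probability that increasing events occur disjointly is at most the product of their probabilities. With \eqref{conc} and the Cauchy--Schwarz inequality, we get
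$$\P\Big(l\le4m,\ \sum_is_i\ge kn^{2/3}\Big)\le(2n+1)^{3k}e^{-kn^{1/3}/2}\longrightarrow0.$$
So, with probability tending to one, the optimal score is at most
$$2m\alpha+k\big(\E[F]+1+n^{2/3}\big)\le2m\big(\alpha+Cq^{3/2}\big).$$
The result follows from \eqref{dual}.
\end{proof}

\begin{lem}\label{lem:needle}
On $\cG$, a self-avoiding path in $[-n,n]^2$ that contains no needle has excess at most $8K$.
\end{lem}

\begin{proof}
Let the path go from $x$ to $y$. Consider a subsequence $e_1,\ldots,e_k$ of the closed edges that it crosses forward, and set $e_0^+=x$ and $e_{k+1}^-=y$. Its \emph{jumps} are the vectors $\delta_j=e_{j+1}^--e_j^+$ for $0\le j\le k$. Let $b_j$ be the sum of the negative parts of the coordinates of $\delta_j$, and call $k-\sum_jb_j$ the \emph{value} of the subsequence. The value of the full sequence is at least the score. Choose a shortest subsequence of maximal value. Since $B$ drops by at least one across a closed edge, the excess is at most
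$$\sum_{j=0}^kX_j,\qquad\text{where }X_j=B(e_{j+1}^-)-B(e_j^+)-b_j.$$

Follow each jump horizontally and then vertically. On $\cG$, a negative coordinate $-l$ contributes at most $K-3l/4$ to $X_j$. A nonnegative coordinate contributes at most $0$, and at most $-7K$ if it exceeds $R$. Call a jump \emph{short} if both coordinates lie in $[-16K,R]$, and \emph{long} otherwise. Then $X_j\le2K$ for every jump, and $X_j\le-6K$ for a long one.

Suppose that $X_j>0$ and $2\le j\le k-2$. Then $\delta_j$ is short and has a negative coordinate, say the first. The first coordinate of $\delta_{j-1}$ is at most $0$. Otherwise, deleting $e_j$ would reduce $\sum_ib_i$ by at least one, contrary to our choice of the subsequence. The same holds for $\delta_{j+1}$, by deleting $e_{j+1}$. If both $\delta_{j-1}$ and $\delta_{j+1}$ were short, $e_{j-1},\ldots,e_{j+2}$ would thus form a needle. So one of them is long.

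A long jump compensates for both of its neighbours. Only the indices $0,1,k-1,k$ remain, and they contribute at most $8K$.
\end{proof}

\begin{lem}\label{lem:near}
Let $(W_j)_{0\le j\le l}$, with $l\le q^{-6}$, be an integer-valued random walk whose steps are differences of two independent variables of law $\pi$. Let $h$ be any integer-valued function, and let $N_k$ be the number of $k$-maximal points of $h+W$. Then
$$\E[N_k]\le C_k\,q^{-1/2}\log^{2k}(1/q),$$
where $C_k$ depends only on $k$.
\end{lem}

\begin{proof}
Set $w=\lceil q^{-1/2}\rceil$ and $s=\lceil\log^2(1/q)\rceil$. A step is nonzero with probability at most $C\sqrt q$. Let $\mathcal H$ be the event that any $w$ consecutive steps include at most $s$ nonzero ones. Then $\P(\mathcal H^c)\le l(C/s)^s\le q^7$. It is therefore enough to bound the number $N'$ of $k$-maximal points $j\le l-w$ on $\mathcal H$.

Given a step sequence in $\mathcal H$ and such a point $j$, choose $k$ zero steps among the $w$ steps that follow $j$, and change them to $-1$. There are at least $\binom{w-s}{k}$ choices. Each multiplies the probability of the sequence by at least $(\sqrt q/C)^k$.

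Let $f$ be the new function $h+W$. The point $j$ is still $k$-maximal, and $f(i)<f(j)$ for $i\ge j+w$. Given $f$, there are $k$ possible values for $f(j)$, and the last index at which $f$ is at least this value lies in $[j,j+w)$. This leaves at most $kw$ choices for $j$, and then at most $(s+k)^k$ choices for the modified steps. Consequently,
$$\binom{w-s}{k}\Big(\frac{\sqrt q}C\Big)^k\,\E[N'\mathbf 1_{\mathcal H}]\le kw(s+k)^k.$$
The factor in front of the expectation is bounded below by a positive constant depending only on $k$.
\end{proof}

\begin{rem}
We do not know the value of $\kappa_d$ for $d\ge3$. When a coordinate of $u$ vanishes, Theorem \ref{theo:main} only says that the correction is $o(q^{1-1/d})$. We also do not claim that the exponent $3/2$ in Theorem \ref{theo:plane} is optimal.
\end{rem}

\begin{proof}[Proof of Theorem \ref{theo:plane}]
Since $\alpha=\sqrt{2q}+O(q^{3/2})$, the expansion follows from Propositions \ref{prop:planelow} and \ref{prop:planeup}. Comparing it with Theorem \ref{theo:main} for $u=(1,1)$ gives $\kappa_2=2$.
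\end{proof}

\end{document}
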